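\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\rank}{\mathtt{rank}}

\begin{document}
\title{Optimal Multiuser MISO Beamforming for Wireless Information and Power Transfer:\\ A Short Proof Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In simultaneous wireless information and power transfer (SWIPT), a basic design question is whether energy should be sent on beams of its own. Xu, Liu, and Zhang answered it for the multiuser multiple-input single-output (MISO) downlink, where the weighted harvested power is maximized under signal-to-interference-plus-noise ratio (SINR) constraints. They showed that, for independent channels, almost surely every optimal solution of the semidefinite relaxation (SDR) has rank-one information covariances. Outside a trivial case, such a solution has no energy beam if the information receivers cannot cancel energy signals, and it has at most one if they can. In this paper, we give an elementary proof of this result in full. First, we show by one explicit perturbation that an uncancelled energy beam can be traded, at no loss, for strict slack in all SINR constraints. Next, we deduce the rank-one property for both receiver types by one common argument. No dual problem, constraint qualification, or rank-reduction theorem is used.
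\end{abstract}

\section{Introduction}

A multi-antenna access point (AP) can use the same radio signals to serve information decoding (ID) receivers and to charge energy harvesting (EH) receivers. Information beams already carry energy, so it is not obvious whether dedicated energy beams help. Xu, Liu, and Zhang \cite{XLZ} studied this question for ID receivers that cannot cancel the energy signals (Type I) and for those that can (Type II). Their main result \cite[Propositions 3.1 and 3.2]{XLZ} gives the structure of \emph{every} optimal solution of the two resulting SDRs. They proved it by Lagrange duality, with a separate rank analysis for each type.

Several other studies establish the \emph{existence} of a low-rank optimum. Huang and Palomar \cite{HP} did so for separable semidefinite programs by rank reduction. In \cite{WZ}, Wu and Zhang combined this with the dual analysis of \cite{XLZ} to show that, for arbitrary channels, some Type I optimum has rank-one information covariances and no energy beam. For joint radar and communication, Liu \emph{et al.} \cite{Liu} obtained a rank-one optimum by moving into the radar covariance the part of each user's covariance that the user does not receive. Hua, Xu, and Han \cite{Hua} proved tightness in that setting for both receiver types. The reverse move, which shares the energy covariance among the ID receivers, was used by Zhang \emph{et al.} \cite{Zhang}. More recently, Attiah and Yu \cite{AY} bounded the number of beams needed for a wide class of sensing objectives.

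Such existence results leave open that a solver returns an optimum of higher rank, which is what the theorem of \cite{XLZ} excludes. In this paper, we prove that theorem directly on the primal problem. We borrow the two moves of \cite{Liu,Zhang} and add one observation: tilting an energy beam that is not an eigenvector of the harvesting matrix saves power to first order, while it disturbs the receivers in its nulls only to second order. The saved power therefore buys strict slack for those receivers. We are not aware of an earlier proof of the theorem that avoids duality.

Section \ref{sec:model} sets up the problems. Section \ref{sec:main} states the results and compares the argument with that of \cite{XLZ}, and Section \ref{sec:end} concludes. The proofs are in the Appendix and rely on none of the cited results.

\emph{Notations:} We write $(\cdot)^H$ for the conjugate transpose, $\tr(\cdot)$ for the trace, and $\|\cdot\|$ for the Euclidean norm. The relation $\bm A\preceq\bm B$ means that $\bm B-\bm A$ is positive semidefinite (PSD). A \emph{positive eigenvector} is a nonzero eigenvector whose eigenvalue is positive.

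\section{System Model and Problem Formulation}\label{sec:model}

We use the model of \cite{XLZ}. An AP with $M$ antennas and power budget $P>0$ serves $K_I\ge1$ ID receivers and $K_E\ge1$ EH receivers, with channels $\bm h_i\in\mathbb C^{1\times M}$ and $\bm g_j\in\mathbb C^{1\times M}$, respectively. ID receiver $i$ has noise power $\sigma_i^2>0$ and SINR target $\gamma_i>0$. Given a harvesting efficiency $\zeta>0$ and weights $\alpha_j\ge0$, not all zero, the harvesting matrix is
\[
\bm G=\zeta\sum_{j=1}^{K_E}\alpha_j\bm g_j^H\bm g_j .
\]

\begin{assumption}\label{as}
The channels $\bm h_i$ and $\bm g_j$ are independent and continuously distributed, i.e., each has a density.
\end{assumption}

Besides independence, we use only that each channel $\bm c$ satisfies $\Pr(\bm c\bm v=0)=0$ for every fixed $\bm v\ne\bm0$. The density may thus be on $\mathbb C^{1\times M}$ or, if the channel norm is prescribed, on a sphere. The further conditions on ranks and singular values in \cite[Assumption 1]{XLZ} are not needed.

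A design is a tuple $X=(\bm W_1,\ldots,\bm W_{K_I},\bm W_E)$ of $M\times M$ PSD matrices, consisting of the information covariances and the energy covariance. Define the linear functions
\begin{align*}
\bm S(X)&=\sum_i\bm W_i+\bm W_E,\qquad f(X)=\tr(\bm G\bm S(X)),\\
m_i(X)&=\bm h_i\Big(\frac{\bm W_i}{\gamma_i}-\sum_{k\ne i}\bm W_k-\tau\bm W_E\Big)\bm h_i^H,
\end{align*}
where $\tau=1$ for Type I and $\tau=0$ for Type II receivers. Then $f(X)$ is the weighted harvested power, and receiver $i$ meets its SINR target exactly when $m_i(X)\ge\sigma_i^2$. The relaxed problem is
\begin{align}
\mathop{\mathtt{max}}_X\quad&f(X)\nonumber\\
\mathtt{s.t.}\quad&m_i(X)\ge\sigma_i^2,\ \forall i,\qquad\tr(\bm S(X))\le P.\label{eq:sdr}
\end{align}
As in \cite{XLZ}, it is called $\mathtt{(SDR1)}$ for $\tau=1$ and $\mathtt{(SDR2)}$ for $\tau=0$. We assume it is feasible, so that an optimum exists by compactness. The original beamforming problems are obtained by adding the constraints $\rank(\bm W_i)\le1$ and $\rank(\bm W_E)\le K_E$.

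Let $\xi_E$ be the largest eigenvalue of $\bm G$, let $\bm v_E$ be a unit eigenvector for it, and put $\bm E=\bm v_E\bm v_E^H$. The vector $\sqrt P\bm v_E$ is the optimal energy beamformer (OeBF). An instance is \emph{OeBF-feasible} if some design $(p_1\bm E,\ldots,p_{K_I}\bm E,\bm0)$ is feasible. This is the trivial case, since scaling that design to full power attains the upper bound $P\xi_E$. It is excluded by a standing convention in \cite[Section II]{XLZ}, and we mention it explicitly where it matters.

\section{Optimal Solution Structure via Beam Perturbation}\label{sec:main}

In this section, we determine the structure of all optimal solutions of (\ref{eq:sdr}). Randomness enters only through the following condition.

\smallskip
\noindent\textbf{(C)} \emph{$\bm G\ne\bm0$, and $\bm h_i\bm v\ne0$ for every $i$ and every positive eigenvector $\bm v$ of $\bm G$.}
\smallskip

\begin{lemma}\label{lem:generic}
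Under Assumption \ref{as}, condition (C) holds with probability one.
\end{lemma}
\begin{IEEEproof}
Given in Appendix \ref{app:generic}.
\end{IEEEproof}

We begin with Type I receivers, for which the next lemma is the main step.

\begin{lemma}\label{lem:slack}
Assume (C), and let $X$ be feasible for $\mathtt{(SDR1)}$ with $\bm W_E\ne\bm0$. Then there is a feasible $X'$ with $f(X')\ge f(X)$ and $m_i(X')>\sigma_i^2$ for all $i$.
\end{lemma}
\begin{IEEEproof}
Given in Appendix \ref{app:slack}.
\end{IEEEproof}

When all SINR constraints are slack, some power can be shifted to the OeBF. This is a strict gain unless the design already attains $P\xi_E$, and it leads to the first half of the theorem of \cite{XLZ}.

\begin{proposition}\label{prop:1}
Under (C), and hence with probability one under Assumption \ref{as}, every optimal solution of $\mathtt{(SDR1)}$ has $\rank(\bm W_i)=1$ for all $i$. It also has $\bm W_E=\bm0$, unless the instance is OeBF-feasible.
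\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

For Type II receivers, $\bm W_E$ is absent from the SINR constraints and no perturbation is needed.

\begin{proposition}\label{prop:2}
Under (C), and hence with probability one under Assumption \ref{as}, every optimal solution of $\mathtt{(SDR2)}$ has $\rank(\bm W_i)=1$ for all $i$, and $\bm W_E=q\bm v_E\bm v_E^H$ for some $q\in[0,P]$.
\end{proposition}
\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

In particular, both relaxations are tight. The single-user result \cite[Proposition 3.3]{XLZ} also follows. If $K_I=1$ and $(\bm W_1,q\bm E)$ is optimal for $\mathtt{(SDR2)}$, then so is $(\bm W_1+q\bm E,\bm0)$, and hence $\bm W_1+q\bm E$ has rank one. Thus either $q=0$, or $\bm W_1$ is a multiple of $\bm E$ and the instance is OeBF-feasible.

\begin{remark}
We compare our argument with \cite[Appendices A and B]{XLZ}. For each receiver type, that proof invokes Slater's condition and strong duality, derives complementary slackness, distinguishes cases by which multipliers vanish, and computes the ranks of the dual matrices. For Type II, it must also show that all SINR multipliers are positive. All of this is replaced here by Lemma \ref{lem:slack} and one exchange argument shared by the two types.

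The role of (C) is already implicit in \cite[Appendix A]{XLZ}, where the multipliers force an energy direction to be an eigenvector of $\bm G$ annihilated by some $\bm h_i$. The spectral property of $\bm G$ that excludes this is asserted there from the channel assumption, whereas Lemma \ref{lem:generic} proves what we need for any weights and any $K_E$. Our argument also covers the case where $P$ is the least feasible power, in which Slater's condition fails.
\end{remark}

\begin{remark}
Condition (C) cannot simply be dropped. Take $M=2$, $K_I=K_E=1$, and nonzero orthogonal channels $\bm h_1$ and $\bm g_1$, with $p=\gamma_1\sigma_1^2/\|\bm h_1\|^2<P$. This instance is not OeBF-feasible, and every feasible design spends power at least $p$ in the direction $\bm h_1^H$, from which nothing is harvested. Hence $\bm W_1=p\bm h_1^H\bm h_1/\|\bm h_1\|^2$ with $\bm W_E=(P-p)\bm E\ne\bm0$ is optimal for $\mathtt{(SDR1)}$.
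\end{remark}

\section{Conclusion}\label{sec:end}

We have given a short primal proof of the structure theorem of Xu, Liu, and Zhang for multiuser MISO SWIPT. At an optimum, an energy beam can point only along the OeBF, and with Type I receivers it can be present only in the trivial case. An information covariance of rank two or more would supply an energy beam in another direction, so none occurs.

\appendix

\subsection{Proof of Lemma \ref{lem:generic}}\label{app:generic}

We use the standard argument for rank-one updates. If a PSD matrix $\bm A$ has only simple positive eigenvalues, its positive eigenvectors lie on at most $M$ lines. A channel independent of $\bm A$ therefore almost surely annihilates none of them.

Build $\bm G$ from $\bm0$ by adding one term at a time, and let $\bm A$ be the sum of the first $j-1$ terms. If $\bm A+\zeta\alpha_j\bm g_j^H\bm g_j$ has a repeated positive eigenvalue, that eigenspace contains some $\bm v\ne\bm0$ with $\bm g_j\bm v=0$, and this $\bm v$ is a positive eigenvector of $\bm A$. By induction and the first paragraph, $\bm G$ almost surely has only simple positive eigenvalues. Now apply the first paragraph to $\bm G$ and each $\bm h_i$. Finally, $\bm G\ne\bm0$ almost surely because some $\alpha_j>0$.

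\subsection{Proof of Lemma \ref{lem:slack}}\label{app:slack}

Choose $\bm v\ne\bm0$ with $\bm v\bm v^H\preceq\bm W_E$. For a vector $\bm u$, form the design $X_{\bm u}$ from $X$ by subtracting $\bm v\bm v^H$ from $\bm W_E$ and adding $\bm u\bm u^H/K_I$ to every $\bm W_i$. With $c_i=(1+1/\gamma_i)/K_I>0$, we have
\begin{align}
\bm S(X_{\bm u})&=\bm S(X)-\bm v\bm v^H+\bm u\bm u^H,\label{eq:S}\\
m_i(X_{\bm u})&=m_i(X)+|\bm h_i\bm v|^2-(1-c_i)|\bm h_i\bm u|^2.\label{eq:m}
\end{align}
Let $\bm d$ be the component of $\bm v$ orthogonal to $\bm G\bm v$ (so $\bm d=\bm v$ if $\bm G\bm v=\bm0$). Then $\bm d^H\bm G\bm v=0$ and $\bm d^H\bm v=\|\bm d\|^2$. Put $\eta=\|\bm d\|^2/P$ and, for small $\epsilon\in(0,1)$, set
\[
\bm u=\bm v-\epsilon\bm d,\qquad X'=(1+\epsilon\eta)X_{\bm u}.
\]

\emph{Objective.} Since $\bm u^H\bm G\bm u=\bm v^H\bm G\bm v+\epsilon^2\bm d^H\bm G\bm d$, (\ref{eq:S}) gives $f(X')\ge f(X_{\bm u})\ge f(X)$.

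\emph{Power.} Since $\|\bm u\|^2=\|\bm v\|^2-(2\epsilon-\epsilon^2)\|\bm d\|^2\le\|\bm v\|^2-\epsilon\eta P$, (\ref{eq:S}) gives $\tr(\bm S(X'))\le(1+\epsilon\eta)(1-\epsilon\eta)P\le P$.

\emph{SINR.} If $\bm h_i\bm v\ne0$, then by (\ref{eq:m}), as $\epsilon\to0$,
\[
m_i(X')\to m_i(X)+c_i|\bm h_i\bm v|^2>\sigma_i^2 .
\]
If $\bm h_i\bm v=0$, then by (C) the vector $\bm v$ is not a positive eigenvector of $\bm G$, i.e., it is not a multiple of $\bm G\bm v$. Hence $\eta>0$, and by (\ref{eq:m}),
\[
m_i(X')\ge(1+\epsilon\eta)\big(\sigma_i^2-\epsilon^2|\bm h_i\bm d|^2\big)>\sigma_i^2
\]
for small $\epsilon$. Any sufficiently small $\epsilon$ thus works for all $i$.

\subsection{Proof of Propositions \ref{prop:1} and \ref{prop:2}}\label{app:main}

By (C), the eigenvalue $\xi_E$ is positive. It is also simple, since a larger eigenspace would contain a nonzero vector annihilated by $\bm h_1$. Hence every PSD matrix $\bm W$ satisfies
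\begin{equation}\label{eq:ray}
\tr(\bm G\bm W)\le\xi_E\,\tr(\bm W),
\end{equation}
with equality exactly when $\bm W$ is a multiple of $\bm E$. Let $X$ be any optimal solution of either problem.

First, we show that $\bm W_E$ is a multiple of $\bm E$. For $\mathtt{(SDR2)}$, replacing $\bm W_E$ by $\tr(\bm W_E)\bm E$ preserves feasibility, so the claim follows from (\ref{eq:ray}), with $q=\tr(\bm W_E)\in[0,P]$.

For $\mathtt{(SDR1)}$, suppose $\bm W_E\ne\bm0$ and take $X'$ from Lemma \ref{lem:slack}. The design $(1-t)X'+t(\bm0,\ldots,\bm0,P\bm E)$ is feasible for small $t>0$, so $f(X)\ge(1-t)f(X)+tP\xi_E$. Thus $f(X)\ge P\xi_E$, and (\ref{eq:ray}) forces $\bm S(X)=P\bm E$. The PSD summands $\bm W_i$ and $\bm W_E$ are then all multiples of $\bm E$. Setting $\bm W_E$ to zero preserves feasibility, so this case occurs only if the instance is OeBF-feasible.

Next, we show that $\rank(\bm W_i)=1$ in both problems. As $m_i(X)>0$, we have $\bm W_i\ne\bm0$, and we can write $\bm W_i=\bm B\bm B^H$ with $\bm B$ of full column rank. If $\bm B$ has two or more columns, choose a unit vector $\bm z$ with $\bm h_i\bm B\bm z=0$ and put $\bm v=\bm B\bm z$. Then $\bm v\ne\bm0$, $\bm h_i\bm v=0$, and $\bm v\bm v^H\preceq\bm W_i$.

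Move $\bm v\bm v^H$ from $\bm W_i$ to $\bm W_E$. This leaves $\bm S$ and $m_i$ unchanged and adds $(1-\tau)|\bm h_k\bm v|^2\ge0$ to each other $m_k$, so the new design is also optimal. By the first part, $\bm W_E+\bm v\bm v^H$ is a multiple of $\bm E$. Hence $\bm v$ is parallel to $\bm v_E$, and $\bm h_i\bm v=0$ contradicts (C). Both propositions follow.

\begin{thebibliography}{7}

\bibitem{XLZ}
J. Xu, L. Liu, and R. Zhang, ``Multiuser MISO beamforming for simultaneous wireless information and power transfer,'' \emph{IEEE Trans. Signal Process.}, vol. 62, no. 18, 2014; arXiv:1303.1911.

\bibitem{HP}
Y. Huang and D. P. Palomar, ``Rank-constrained separable semidefinite programming with applications to optimal beamforming,'' \emph{IEEE Trans. Signal Process.}, vol. 58, no. 2, 2010.

\bibitem{WZ}
Q. Wu and R. Zhang, ``Weighted sum power maximization for intelligent reflecting surface aided SWIPT,'' \emph{IEEE Wireless Commun. Lett.}, vol. 9, no. 5, 2020; arXiv:1907.05558.

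\bibitem{Liu}
X. Liu, T. Huang, N. Shlezinger, Y. Liu, J. Zhou, and Y. C. Eldar, ``Joint transmit beamforming for multiuser MIMO communications and radar,'' arXiv:1912.03420, 2019.

\bibitem{Hua}
H. Hua, J. Xu, and T. X. Han, ``Optimal transmit beamforming for integrated sensing and communication,'' arXiv:2104.11871, 2021.

\bibitem{Zhang}
Z. Zhang, Y. Liu, Z. Wang, X. Mu, and J. Chen, ``Simultaneous wireless information and power transfer in near-field communications,'' arXiv:2305.03775, 2023.

\bibitem{AY}
K. M. Attiah and W. Yu, ``How many simultaneous beamformers are needed for integrated sensing and communications?'' arXiv:2507.14982, 2025.

\end{thebibliography}
\end{document}
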